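# TWO-LOOP CONSTRAINTS ON THE MINIMAL SUPERGRAVITY MODEL FROM ITS FLAT DIRECTIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate in closed form the effective potential along the "unbounded from below" UFB-3 directions of the minimal supersymmetric model. The term quadratic in the Higgs field is obtained through two loops, with all gauge and third-generation Yukawa couplings. The direction used in the literature is not the floor of its valley: a small down-type Higgs field lowers the barrier by a term proportional to $(A-B)^2$. We derive a gauge- and scale-independent stability criterion through next-to-leading order. At leading order it requires $m_{H_u}^2+m_L^2\ge0$ at a scale that we compute explicitly. In minimal supergravity examples, it raises the usual lower bound on $m_0^2/m_{1/2}^2$ by a factor between about 1.25 and 2. We also show that the discontinuous dependence on renormalization group improvement found by Baer, Brhlik and Castaño is an artifact, and we derive its location.

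## I. Introduction

In minimal supergravity, the soft terms of the minimal supersymmetric standard model (MSSM) follow from a common scalar mass $m_0$, gaugino mass $m_{1/2}$, trilinear term $A_0$ and bilinear term at the unification scale. The top Yukawa coupling drives $m_{H_u}^2$ negative and breaks the electroweak symmetry. The same effect can create deeper vacua that break charge or color. Requiring their absence restricts the parameters [1].

Komatsu [2] found a particularly dangerous direction, involving $H_u$, a sneutrino and a pair of charged sfermions. Gamberini, Ridolfi and Zwirner [3] showed that such bounds depend strongly on the renormalization scale $Q$. Casas, Lleyda and Muñoz (CLM) [4] refined Komatsu's condition into the UFB-3 constraint, using the tree potential at an estimated scale.

Baer, Brhlik and Castaño (BBC) [5] added the top–stop loop. One prescription for $Q$, their α-case, roughly reproduced the CLM exclusions. Others, their ω-case, excluded the whole model. They left open the effects of the remaining fields and of two loops.

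Abel and Savoy [6] later treated the improved tree potential analytically. Fuller one-loop potentials have been studied numerically [7–9], and so have tree potentials with additional fields [10]. We know of no two-loop result for these directions.

The present work answers both questions left open by BBC, and also corrects the direction itself. The new results are the relaxed valley (2.5), the potential (3.5)–(3.9), and the criterion (4.3)–(4.4).

We borrow two tools. The first is the effective Kähler potential, known at one loop [11] and studied at two loops by Groot Nibbelink and Nyawelo [12]. They set aside a reducible graph that does not vanish here, so we derive the two-loop term afresh. The second is the continuation of couplings into superspace [13,14], which Ref. [13] applied to flat directions in gauge mediation.

We take real, flavor-diagonal parameters in the $\overline{\rm DR}'$ scheme and neglect the Yukawa couplings of the first two generations. Our criterion is necessary for absolute stability. It is sufficient only along the valleys studied. A point that violates it may still have a long-lived vacuum [15].

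Section II describes the valleys, and Section III calculates their potential. Section IV gives the constraints, and Section V concludes. Appendix A derives the two-loop term. Appendix B lists masses and running parameters.

## II. Dangerous Directions in Field Space

Let $A_f$ and $B$ multiply the corresponding superpotential terms in the soft potential. We keep five fields:

- $x=H_u^0$ and $h=H_d^0$;
- the sneutrino $\nu$ of the second-generation doublet $L$;
- a pair $f_L,f_R$, with $f=\tau$ for UFB-3(a) and $f=b$ for UFB-3(b).

Every other scalar is charged under a symmetry of this background and can consistently be set to zero.

Write $y=y_f$, $A=A_f$, $g_Z^2=g^2+g'^2$ and $n=|f_L|^2-|f_R|^2$. Let $(q,G^2)=(1,e^2)$ for staus and $(\frac13,\frac19e^2+\frac13g_3^2)$ for sbottoms. The tree potential is

$$
\begin{aligned}
V_0={}&|\mu x+yf_Lf_R|^2+(\mu^2+y^2|f_L|^2+y^2|f_R|^2)|h|^2+\sum_i m_i^2|\phi_i|^2\\
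&+[h(B\mu x+Ayf_Lf_R)+{\rm c.c.}]+\tfrac12G^2n^2\\
&+\tfrac18g_Z^2\left(|\nu|^2+|h|^2-|x|^2-|f_L|^2+2qs_W^2n\right)^2 .
\end{aligned}\tag{2.1}
$$

Rephasing the fields makes $\mu$, $y$ and $x$ positive without changing $A$ or $B$. Define

$$
k=m_{H_u}^2+m_L^2,\qquad \Sigma=m_L^2+m_{f_L}^2+m_{f_R}^2,\qquad \sigma=\Sigma-\tfrac12(A-B)^2. \tag{2.2}
$$

CLM set $h=n=0$ and $yf_Lf_R=-\mu x$, and minimize over $\nu$. At large $x$ this gives

$$
V_{\rm CLM}=kx^2+\Sigma\,\mu x/y-2m_L^4/g_Z^2. \tag{2.3}
$$

They discard $h$ because its F-terms would dominate at large field values. That is true if $h$ grows like $x$, but not if it stays finite. Turn on a real $h$ and reduce $|\nu|^2$ by $h^2$. The potential changes by exactly

$$
(\mu^2+m_{H_d}^2-m_L^2+2y\mu x)h^2-2(A-B)\mu xh. \tag{2.4}
$$

At large $x$ the minimum is at $h=(A-B)/2y$. The energy falls by $(A-B)^2\mu x/2y$, which is of the same order as the barrier in (2.3).

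We also need the constant term. Put $F=\mu x+yf_Lf_R$, so that $|f_Lf_R|=(\mu x-F)/y$. Imaginary parts vanish at the minimum. After eliminating $\nu$, the terms of order $x^0$ containing $F$ or $n$ are

$$
F^2-\frac Fy(\Sigma+2y^2h^2-2Ayh)+\frac12G^2n^2+\frac12\Delta_fn,
$$

where $\Delta_f=m_{f_L}^2-m_{f_R}^2+(1-4qs_W^2)m_L^2$. Completing the squares gives the valley floor:

$$
V_0=kx^2+\sigma\frac{\mu x}{y}+\frac{\mu^2(A-B)^2}{4y^2}+V_4+O(1/x), \tag{2.5}
$$

$$
V_4=\frac{(m_{H_d}^2-m_L^2)(A-B)^2-[\Sigma-\frac12(A^2-B^2)]^2}{4y^2}-\frac{2m_L^4}{g_Z^2}-\frac{\Delta_f^2}{8G^2}. \tag{2.6}
$$

Here $V_4$ collects the terms of fourth order in supersymmetry breaking. The energy to be compared with is that of the standard vacuum, $V_{\rm EW}=-m_Z^4\cos^22\beta/2g_Z^2$.

## III. Calculational Details

We use the abbreviations

$$
\kappa=1/16\pi^2,\qquad L_X=\ln(X/Q^2),\qquad J(X)=X(L_X-1).
$$

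### A. The α- and ω-cases

Let $T$ be the squared top mass. If the two squared stop masses sum to $2T+\delta$, their one-loop contribution together with the top is $3\kappa J(T)\delta$, to first order in the splittings.

Along UFB-3(b), BBC use $T=y_t^2x^2$. Their Eqs. (A.19)–(A.20) give $\delta=(y_t^2+y_b^2+\frac12g^2)\mu x/y_b+O(x^0)$. Hence

$$
\Delta V_1^{\rm BBC}=3\kappa y_t^2\left(y_t^2+y_b^2+\tfrac12g^2\right)\frac{\mu x^3}{y_b}(L_T-1)+O(x^2). \tag{3.1}
$$

Along their CCB(a)-UP direction the same formula holds at large $x$, with $\frac12g^2$ replaced by $\frac14(g^2-g'^2)$.

Their improvement prescription sets $L_T\to\chi$, where $\chi=3/2$ in the α-case and $\chi=0$ in the ω-case. The potential therefore behaves as $(\chi-1)x^3$. This explains the jump they observed near $\chi=1$ in precisely these two directions.

The cubic term is spurious. The sbottom fields also change the fermion masses, by mixing the top with the charginos. At a point with $F=D=0$, all boson–fermion splittings vanish with the soft terms. Equation (3.1) contains no soft term, so it cancels in the full supertrace on the valley. Both the α-case and the ω-case therefore have the wrong large-field behavior there.

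Minimizing the full one-loop potential over all fields raises a further difficulty. Set $f_L=f_R=h=0$ and $d=|x|^2-|\nu|^2$. Even with exact supersymmetry, the stop D-terms give

$$
\tfrac18g_Z^2d^2-\tfrac34\kappa g_Z^2J(T)\,d,
$$

whose minimum is $-\frac98\kappa^2g_Z^2J(T)^2\propto -x^4$. Two-loop graphs must cancel this term, since the flat direction is not lifted. We therefore use a method that makes such cancellations automatic.

### B. Power counting

Let $m$ denote the common size of $\mu$ and the soft terms. Near the boundary of stability, $k$ is close to its zero, so $k=O(\kappa m^2)$. The first two terms of (2.5) then balance at $\mu/yx=O(\kappa)$.

We label the valley by the gauge invariant $r$ and define $\ell$ by

$$
r^2=|L\cdot H_u|,\qquad \ell^2=\mu r/y .
$$

We count $k/m^2$ and $\ell^2/r^2$ as $O(\kappa)$, and logarithms as $O(1)$.

The one-loop $r^2$ term is then part of the *leading* order, $V/r^2=O(\kappa m^2)$. The next order requires the two-loop $r^2$ term, the one-loop $\ell^2$ term and the tree-level constant. We keep all three. The error in $V/r^2$ is $O(\kappa^3m^2)$.

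### C. The Kähler potential

Consider a renormalizable, anomaly-free supersymmetric gauge theory without Fayet–Iliopoulos terms, at a point $\phi$ with $F=D=0$. Absorb the gauge couplings into the generators $t^a$ and the structure constants $f^{abc}$. Choose bases that diagonalize

$$
\phi^\dagger\{t^a,t^b\}\phi\qquad\text{and}\qquad W''^\dagger W''+2\sum_a t^a\phi\,\phi^\dagger t^a,
$$

with eigenvalues $X_a$ and $X_i$ respectively. On the moduli space, $K=K_0+\kappa K_1+\kappa^2K_2$, where $K_0=\phi^\dagger\phi$ and

$$
K_1=\sum_aX_a(L_{X_a}-2)-\frac12\sum_{X\in\,{\rm spec}\,W''^\dagger W''}X(L_X-2), \tag{3.2}
$$

$$
\begin{aligned}
K_2={}&\frac16\sum|W_{ijk}|^2I(X_i,X_j,X_k)-\sum|t^a_{ij}|^2I(X_i,X_j,X_a)\\
&+\sum(f^{abc})^2I(X_a,X_b,X_c)-\sum_{X_a\ne0}\frac1{X_a}\Big[\sum_it^a_{ii}J(X_i)\Big]^2 .
\end{aligned}\tag{3.3}
$$

Equation (3.2) is Eq. (28) of Ref. [12]. Equation (3.3) is derived in Appendix A.

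The function $I$ is the minimally subtracted two-loop vacuum integral, known in terms of dilogarithms [16]. It is symmetric and satisfies

$$
\begin{gathered}
I(X,X,0)=-X(L_X^2-4L_X+5),\\
I(X,0,0)=-\tfrac12X(L_X^2-4L_X+5+\tfrac13\pi^2),\\
\partial I(X_1,X_2,X_3)/\partial\ln Q=2\sum_jX_j(L_{X_j}-2).
\end{gathered}\tag{3.4}
$$

### D. Soft terms

Following Refs. [13,14], give each field a wave-function factor $Z_i=1-m_i^2\theta^4$, and replace

$$
\begin{gathered}
y_f\to y_f(1-A_f\theta^2),\qquad \mu\to\mu(1-B\theta^2),\\
\ln g_a^2\to\ln g_a^2+M_a(\theta^2+\bar\theta^2)+N_a\theta^4 .
\end{gathered}
$$

Here $N_a=M_a^2-2\kappa g_a^2\left(\sum_iT_a(i)m_i^2-C_aM_a^2\right)$, with $T_a(i)$ the Dynkin index and $C_a$ the adjoint Casimir. This continuation selects the $\overline{\rm DR}'$ scheme [13].

Invariance under field rescaling allows the $Z_i$ to appear only in the combinations $y_f^2/ZZZ$, $\mu^2/Z_{H_u}Z_{H_d}$ and $r^2(Z_{H_u}Z_L)^{1/2}$. Let $S_f$ be the sum of the three squared soft masses at the vertex $y_f$, and let $u=\ln r^2$. The $\theta^2$ and $\theta^4$ components of $K$ are then $\mathcal DK$ and $\mathcal D_2K$, with

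$$
\mathcal D=\sum_aM_a\partial_{\ln g_a^2}-\sum_fA_f\partial_{\ln y_f^2}-B\,\partial_{\ln\mu^2},
$$

$$
\mathcal D_2=\mathcal D^2+\sum_aN_a\partial_{\ln g_a^2}+\sum_fS_f\partial_{\ln y_f^2}+(m_{H_u}^2+m_{H_d}^2)\partial_{\ln\mu^2}-\frac k2\partial_u .
$$

If $u$ has auxiliary component $F_u$, the Lagrangian contains

$$
\mathcal D_2K+(F_u+\bar F_u)\,\partial_u\mathcal DK+|F_u|^2\partial_u^2K .
$$

Eliminating $F_u$ gives the potential at second order in the soft terms.

Odd orders are forbidden by the R-symmetry under which $H_d$ and $\bar u$ have charge 2 and the other chiral fields are neutral. At fourth order our counting requires only the tree term (2.6). Therefore

$$
\boxed{V(r)=-\mathcal D_2K+\frac{(\partial_u\mathcal DK)^2}{\partial_u^2K}+V_4.} \tag{3.5}
$$

To our accuracy the denominator is $2r^2$.

### E. The UFB-3 valleys

Set $T=y_t^2r^2$, $w=g^2r^2$ and $z=g_Z^2r^2$. The spectrum in Appendix B gives

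$$
K_0=2r^2+2\ell^2-\ell^4/4r^2, \tag{3.6}
$$

$$
\begin{aligned}
K_1={}&-3T(L_T-2)+2w(L_w-2)+z(L_z-2)\\
&+\ell^2\big[g^2(L_w-1)+2\zeta g_Z^2(L_z-1)+4G^2(L_{4G^2\ell^2}-2)\\
&\qquad\ -2y^2(L_{2y^2\ell^2}-2)+P_f\big],
\end{aligned}\tag{3.7}
$$

where $\zeta=(\frac12-qs_W^2)^2+q^2s_W^4$ and

$$
\begin{aligned}
P_\tau&=\tfrac32y_t^2(L_T-1)-y^2(L_{y^2\ell^2}-2),\\
P_b&=(\tfrac12y_t^2-y^2)(L_T-1)+4g_3^2(L_{g_3^2\ell^2}-2).
\end{aligned}
$$

The two-loop term is needed only at $\ell=0$. In the order of (3.3), its four parts are

$$
K_2=\mathcal Y-\mathcal G+\mathcal F-\frac{9J(T)^2}{4r^2}, \tag{3.8}
$$

$$
\begin{aligned}
\mathcal Y={}&\tfrac32y_t^2[I(T,T,0)+I(T,T,z)+2I(T,0,w)]+3y_b^2I(T,0,0),\\
\mathcal G={}&(8g_3^2+\tfrac83e^2)I(T,T,0)+2e^2I(w,w,0)\\
&+g^2[3I(T,0,w)+I(w,w,0)+I(w,w,z)+9I(w,0,0)]\\
&+g_Z^2[a_tI(T,T,z)+2(\tfrac12-s_W^2)^2I(w,w,z)+\tfrac12I(z,z,0)+a_0I(z,0,0)],\\
\mathcal F={}&6e^2I(w,w,0)+6g^2c_W^2I(w,w,z),
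\end{aligned}\tag{3.9}
$$

with $a_t=\frac34-2s_W^2+\frac83s_W^4$ and $a_0=\frac{21}4-10s_W^2+\frac{40}3s_W^4$.

The potential (3.5) is gauge independent, because $K$ is evaluated on supersymmetric vacua and expressed through a gauge invariant. The appendices verify that $K$ is scale independent. The continuation of that identity into superspace gives the scale independence of $V$ to our order.

## IV. Results

### A. The stability criterion

For any squared mass $X$,

$$
\mathcal D_2[X(L_X-2)]=(\mathcal D_2X)(L_X-1)+(\mathcal DX)^2/X .
$$

Apply this to the first line of (3.7), and define

$$
\begin{gathered}
b_t=6y_t^2(S_t+A_t^2),\qquad b_w=8g^2M_2^2,\qquad b_z=4(g^2M_2^2+g'^2M_1^2),\\
\beta_k=\kappa(b_t-b_w-b_z),\\
\eta=\frac{3y_t^2A_t^2-2g^2M_2^2-(g^2M_2+g'^2M_1)^2/g_Z^2+b_w\ln\frac{y_t}{g}+b_z\ln\frac{y_t}{g_Z}}{b_t-b_w-b_z}.
\end{gathered}\tag{4.1}
$$

The quantity $\beta_k$ is the known one-loop value of $dk/d\ln Q$. We obtain $V/r^2=U_1+O(\kappa^2m^2)$, where

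$$
U_1(r)=k+\beta_k\left(\ln\frac{y_tr}{Q}-\frac12+\eta\right)+\frac{\sigma\mu}{yr}. \tag{4.2}
$$

Suppose that $\beta_k>0$, that $\sigma>0$, and that $k$ has no second zero at higher scales. Let $r_c=\sigma\mu/y\beta_k$, and take $Q$ of order $y_tr_c$. **The valley at $r\gg\mu/y$ lies above the standard vacuum if and only if**

$$
V(r_c)\ge V_{\rm EW}, \tag{4.3}
$$

**up to an error $O(\kappa^3m^2)$ in $V/r_c^2$. At leading order this condition is**

$$
\boxed{\begin{gathered}
m_{H_u}^2(Q_c)+m_L^2(Q_c)\ge0,\\
Q_c=\exp\!\left(\eta+\tfrac12\right)\frac{y_t|\mu|}{y_f\beta_k}\left[m_L^2+m_{f_L}^2+m_{f_R}^2-\tfrac12(A_f-B)^2\right].
\end{gathered}} \tag{4.4}
$$

To derive this, note that $U_1$ is strictly convex in $\ln r$ and has its minimum at $r_c$. Its value there is

$$
U_1(r_c)=k(Q)+\beta_k\ln(Q_c/Q)=k(Q_c)+O(\kappa^2m^2),
$$

which gives (4.4).

The curvature at the minimum is $\beta_k$. The $O(\kappa^2)$ terms in $(V-V_{\rm EW})/r^2$ therefore shift $\ln r$ by $O(\kappa)$. This shift changes the minimum value only at $O(\kappa^3)$, so those terms may be evaluated at $r_c$. For $r\ll r_c$ the positive $\sigma$ term dominates. For $r\gg r_c$ the sign is that of $k(y_tr)$. This establishes (4.3).

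If instead $\sigma$ is negative and of order $m^2$, there is no barrier at large fields. Whenever $k\lesssim\kappa m^2$, the valley then falls below the standard vacuum for $\kappa\ll\mu/yr\ll1$.

Both $f=\tau$ and $f=b$ must be tested.

For comparison, the CLM prescription evaluates (2.3) at $Q=y_tx$. The same minimization gives $k(Q_{\rm CLM})\ge0$, with

$$
\frac{Q_c}{Q_{\rm CLM}}=\frac\sigma\Sigma\,\exp\!\left(\eta-\tfrac12\right). \tag{4.5}
$$

The new constraint is thus strictly stronger whenever $\eta<1/2$.

### B. The strong and top-Yukawa two-loop terms

Set $g,g',y_b\to0$ in (3.8) and write $L=L_T$. Equation (3.4) gives

$$
K_2=T\left\{8g_3^2(L^2-4L+5)-y_t^2\left(\tfrac{27}4L^2-\tfrac{45}2L+\tfrac{99}4+\tfrac12\pi^2\right)\right\}.
$$

The auxiliary-field term in (3.5) contributes $\frac92\kappa^2y_t^2TA_t^2L^2$. Dropping terms proportional to $k$, which are of higher order, we find

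$$
\begin{aligned}
\frac{V^{(2)}}{\kappa^2T}={}&y_t^2S_t\left(\tfrac{27}2L^2-\tfrac{63}2L+27+\pi^2\right)
+y_t^2A_t^2\left(\tfrac{63}2L^2-36L+\tfrac{45}2+2\pi^2\right)\\
&-8g_3^2\left[(S_t-2A_tM_3)(L-1)^2+A_t^2(L^2-1)+2M_3^2(L^2-4L+5)\right].
\end{aligned}\tag{4.6}
$$

As a check, scale independence of the potential requires the two-loop part of $dk/d\ln Q$ to be

$$
\kappa^2\left[-36y_t^4(S_t+2A_t^2)+32g_3^2y_t^2(S_t+A_t^2-2A_tM_3+2M_3^2)\right].
$$

This agrees with the component calculation of Ref. [17].

### C. Minimal supergravity

To show the size of the effect, we insert the analytic one-loop running of Appendix B into (4.4), for the stau valley. We take $B=0$ at $Q\simeq3.9\times10^5$ GeV and $\mu/y_\tau=Q/20$. This corresponds roughly to $|\mu|=2$ TeV and $\tan\beta=10$. Each bound below is the root of a single equation, $k+\beta_k\ln(Q_*/Q)=0$, with $Q_*=Q_{\rm CLM}$ or $Q_c$.

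| $A_0/m_{1/2}$ | Least $m_0^2/m_{1/2}^2$, CLM UFB-3 | Least $m_0^2/m_{1/2}^2$, Eq. (4.4) | $\eta$ | $Q_c/Q_{\rm CLM}$ | $\ell^2/r^2$ at $r_c$ |
|---|---|---|---|---|---|
| 0 | 0.024 | 0.050 | 0.19 | 0.64 | 0.09 |
| −1 | 0.30 | 0.39 | 0.29 | 0.36 | 0.12 |
| −2 | 0.77 | 0.97 | 0.37 | 0.15 | 0.22 |

The last three columns refer to the new boundary. At $A_0=0$ most of the change comes from the one-loop constant. At large negative $A_0$ most of it comes from the relaxation of $H_d$. In the first row, (4.6) contributes $-0.012\,m_{1/2}^2$ to $V/r_c^2$, which amounts to lowering $Q_c$ by a further 15% or so.

The table compares the two criteria at identical inputs and is only an illustration. Precise limits require (4.3) with two-loop running, and with $\mu$ and $B$ fixed by electroweak symmetry breaking. We have not performed that scan.

## V. Conclusion

We have obtained the UFB-3 constraint through next-to-leading order, including the complete two-loop term quadratic in the Higgs field. The choice of renormalization scale, which had to be estimated in earlier analytic bounds, is replaced by the computed scale (4.4).

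The α- and ω-cases of BBC are the two signs of a cubic term that the full theory does not contain. The real corrections are a finite shift of scale and a reduction of the barrier by $\frac12(A_f-B)^2$. Both strengthen the bound in the minimal supergravity examples considered. Equations (3.2) and (3.3) apply to any other flat direction as well.

## Appendix A

We use the supersymmetric 't Hooft–Feynman gauge of Ref. [12], Eqs. (10)–(22). At $F=D=0$, the vector, ghost and Goldstone superfields of a broken generator share the squared mass $X_a$. The vector propagator carries no spinor derivatives and does not mix with chiral fields.

A two-loop contribution to $K$ needs equal numbers of $D$'s and $\bar D$'s, and at least four of each. The graphs fall into five classes.

1. Figure-eight graphs contain a closed vector line. They have too few derivatives and vanish. So do sunsets containing a $\Phi VV$ vertex or a background-induced $V^3$ vertex.

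2. The nonlocal ghost–ghost–chiral vertex cannot be joined to its conjugate by two ghost propagators. Joining it to itself leaves unequal numbers of $D$'s and $\bar D$'s.

3. Sunsets with $\langle\Phi\Phi\rangle$ propagators have too few or unbalanced derivatives. Double tadpoles joined by a chiral line also vanish [12].

4. The Yukawa, matter–vector, ghost–vector and pure-vector sunsets have exactly four $D$'s and four $\bar D$'s. No momentum numerator remains. Each is a pure number, independent of the regulator, times its group factor and a scalar sunset integral. The last two share the group factor $(f^{abc})^2$.

5. The double tadpole joined by a massive vector survives. Each end is proportional to $\sum_it^a_{ii}J(X_i)$. Ghost and vector loops drop out because $f^{abb}=0$.

Counterterm graphs are poles multiplying the dimensionally regulated $J$. They remove the subdivergences and leave the subtracted functions $I$ and $J$. Thus $K_2$ is a combination of the four sums in (3.3), with coefficients $c_1,\dots,c_4$ that are the same in every theory. We fix them on the direction $H_u^0=\nu=r$.

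On this direction the massive chiral fields are:

- $t_L$ and $t_R$, with squared mass $T$;
- $H_u^+$ and the charged component of $L$, with squared mass $w$;
- $(H_u^0-\nu)/\sqrt2$, with squared mass $z$.

The top and bottom Yukawa vertices give $\mathcal Y$ in (3.9).

For $\mathcal G$, each of the 14 doublets couples to the charged vectors with total weight $g^2$. Three contain the top, two are $H_u$ and $L$, and nine are massless. The squared $Z$ charges sum to $7c_W^4+11s_W^4$. Of this total, the top takes $a_t$, the charged Goldstone fields take $2(\frac12-s_W^2)^2$, and $H_u^0$ and $\nu$ take $\frac12$. The remainder is $a_0$. Gluons and the photon give the first line of $\mathcal G$.

The $WW\gamma$ and $WWZ$ structure constants give $\mathcal F$. Only the $Z$ has a tadpole, equal to $\frac32g_ZJ(T)$. Hence

$$
K_2=c_1\mathcal Y+c_2\mathcal G+c_3\mathcal F+\tfrac94c_4J(T)^2/r^2 .
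$$

Let $C_X$ be the sum of the coefficients of the $I$'s, each weighted by its number of arguments equal to $X$. Then

$$
\begin{aligned}
C_T&=c_1(9y_t^2+3y_b^2)+c_2(16g_3^2+\tfrac92g^2+\tfrac{17}6g'^2),\\
C_w&=3c_1y_t^2+c_2(17g^2+g'^2)+12c_3g^2,\\
C_z&=\tfrac32c_1y_t^2+c_2\left[\frac{7g^4+11g'^4}{g_Z^2}+\tfrac32g^2+\tfrac12g'^2\right]+6c_3\frac{g^4}{g_Z^2}.
\end{aligned}\tag{A.1}
$$

Write $d\ln X/d\ln Q=\kappa\lambda_X$. The standard one-loop equations give

$$
\begin{aligned}
\lambda_T&=9y_t^2+2y_b^2-\tfrac{32}3g_3^2-3g^2-\tfrac{17}9g'^2,\\
\lambda_w&=5g^2+g'^2-3y_t^2,\\
\lambda_z&=2(g^4+11g'^4)/g_Z^2+3g^2+g'^2-3y_t^2 .
\end{aligned}\tag{A.2}
$$

The coordinate runs as $d\ln r^2/d\ln Q=-(\gamma_{H_u}+\gamma_L)$. At order $\kappa$, the equation $dK/d\ln Q=0$ holds because $\gamma^{(1)}_{H_u}+\gamma^{(1)}_L=3y_t^2-3g^2-g'^2$. At order $\kappa^2$, by (3.4), it reads

$$
\begin{aligned}
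2r^2(\gamma^{(2)}_{H_u}+\gamma^{(2)}_L)={}&-(3\lambda_T+9c_4y_t^2)J(T)+2\lambda_wJ(w)+\lambda_zJ(z)\\
&+2\sum_{X=T,w,z}C_X[J(X)-X].
\end{aligned}
$$

The left side contains no logarithms, so

$$
2C_T=3\lambda_T+9c_4y_t^2,\qquad C_w=-\lambda_w,\qquad 2C_z=-\lambda_z .
$$

The $y_b^2$, $g_3^2$ and $y_t^2$ terms of the first condition give $c_1=1$, $c_2=-1$ and $c_4=-1$. The $g^2$ term of the second gives $c_3=1$. All remaining terms then agree identically. This establishes (3.3).

No two-loop input has been used, so the nonlogarithmic remainder is an independent check:

$$
\begin{aligned}
\gamma^{(2)}_{H_u}+\gamma^{(2)}_L&=-(y_t^2C_T+g^2C_w+g_Z^2C_z)\\
&=-9y_t^4-3y_t^2y_b^2+y_t^2(16g_3^2+\tfrac43g'^2)+\tfrac{15}2g^4+3g^2g'^2+\tfrac{23}2g'^4 .
\end{aligned}
$$

All seven coefficients agree with Ref. [17].

## Appendix B

**Spectrum.** On the supersymmetric valley,

$$
|f_L|^2=|f_R|^2=p\equiv\mu x/y,\qquad \nu^2=x^2+p,\qquad r^2=x\nu .
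$$

It follows that $x^2=r^2-p/2+p^2/8r^2+\cdots$ and $p=\ell^2-\ell^4/4r^2+\cdots$. Substituting into $K_0=2x^2+3p$ gives (3.6).

Through order $\ell^2$, the squared masses are as follows. Each Dirac multiplet counts twice in the second sum of (3.2).

| Valley | Vector multiplets | Dirac multiplets |
|---|---|---|
| Both | $g^2(r^2+\frac12\ell^2)$, twice; $g_Z^2(r^2+2\zeta\ell^2)$; $4G^2\ell^2$ | $y_t^2(r^2-\frac12\ell^2)$, twice; $2y^2\ell^2$ |
| Stau only | none | $y_t^2(r^2-\frac12\ell^2)$; $y^2\ell^2$ |
| Sbottom only | $g_3^2\ell^2$, four times | $y_t^2(r^2+\frac12\ell^2)+y^2\ell^2$ |

The last entry comes from the mass matrix joining $(t_R,H_d^-)$ to $(t_L,H_u^+)$, for the color selected by the sbottom field. F-flatness makes this matrix rank one, with squared singular value $y_t^2(x^2+p)+y^2p+\mu^2$.

Expanding (3.2) with these masses gives (3.7). In each valley, the coefficients of the logarithms multiplying $\ell^2$ sum to the one-loop value of

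$$
\kappa^{-1}\frac{d\ln\ell^2}{d\ln Q}=\tfrac12(\gamma^{(1)}_{H_u}-\gamma^{(1)}_L)-\gamma^{(1)}_{f_L}-\gamma^{(1)}_{f_R},
$$

as scale independence requires.

**Running parameters.** We use the standard one-loop solutions [6,18], neglecting $y_b$ and $y_\tau$, in units $m_{1/2}=1$. Let $g_G$ be the unified coupling at $M_G=2\times10^{16}$ GeV, and define

$$
s=2\kappa g_G^2\ln(M_G/Q),\qquad R_a=1+b_as,\qquad b_a=(\tfrac{33}5,1,-3),\qquad d_a=(\tfrac{13}{15},3,\tfrac{16}3),
$$

$$
E=\prod_aR_a^{d_a/b_a},\qquad \bar E=\int_0^sE\,ds',\qquad \rho=\frac{6y_t^2\bar E}{g_G^2E},\qquad \xi=\frac{sE}{\bar E}-1,
$$

$$
H=s\sum_a\frac{d_a}{R_a},\qquad f_a=s(R_a^{-1}+R_a^{-2}),
$$

$$
P=\rho\left[3m_0^2+(\xi+1)H-\xi^2+(1-\rho)(A_0-\xi)^2\right].
$$

Then $M_a=1/R_a$ and

$$
\begin{gathered}
m_L^2=m_0^2+\tfrac3{10}f_1+\tfrac32f_2,\qquad m_{\tau_R}^2=m_0^2+\tfrac65f_1,\\
k=2m_L^2-\tfrac12P,\qquad S_t=3m_0^2+\sum_ad_af_a-P,\\
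A_t=(1-\rho)A_0-H+\rho\xi,\qquad A_\tau=A_0-s\left(\frac{9}{5R_1}+\frac3{R_2}\right).
\end{gathered}
$$

Section IV C uses $g_G^2=0.48$, $s=0.15$ and $\rho=\frac12$. These give $E=4.819$, $\bar E=0.349$, $\xi=1.070$ and $H=1.911$, and hence

$$
\begin{gathered}
(g'^2,g^2,g_3^2,y_t^2)=(0.145,\,0.417,\,0.873,\,0.552),\qquad M_a=(0.503,\,0.870,\,1.818),\\
k=1.25m_0^2+0.097-0.125(A_0-1.07)^2,\qquad \Sigma=3m_0^2+0.935,\\
S_t=1.5m_0^2+3.52-0.25(A_0-1.07)^2,\\
A_t=0.5A_0-1.376,\qquad A_\tau=A_0-0.527 .
\end{gathered}
$$

## References

[1] J.-M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. B222, 11 (1983).

[2] H. Komatsu, Phys. Lett. B215, 323 (1988).

[3] G. Gamberini, G. Ridolfi and F. Zwirner, Nucl. Phys. B331, 331 (1990).

[4] J. A. Casas, A. Lleyda and C. Muñoz, hep-ph/9507294.

[5] H. Baer, M. Brhlik and D. Castaño, Phys. Rev. D54, 6944 (1996).

[6] S. A. Abel and C. A. Savoy, hep-ph/9803218 and hep-ph/9809498.

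[7] D. V. Gioutsos and C. E. Vayonakis, hep-ph/0208028.

[8] P. M. Ferreira, hep-ph/0102141 and hep-ph/0406234.

[9] J. E. Camargo-Molina, B. O'Leary, W. Porod and F. Staub, arXiv:1307.1477.

[10] W. G. Hollik, arXiv:1606.08356.

[11] M. T. Grisaru, M. Roček and R. von Unge, hep-th/9605149; A. Brignole, hep-th/0001121.

[12] S. Groot Nibbelink and T. S. Nyawelo, hep-th/0511004.

[13] N. Arkani-Hamed, G. F. Giudice, M. A. Luty and R. Rattazzi, hep-ph/9803290; G. F. Giudice and R. Rattazzi, hep-ph/9706540.

[14] I. Jack, D. R. T. Jones and A. Pickering, hep-ph/9712542 and hep-ph/9803405.

[15] A. Riotto and E. Roulet, hep-ph/9512401; A. Kusenko, P. Langacker and G. Segrè, hep-ph/9602414.

[16] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B387, 373 (1992); S. P. Martin, hep-ph/0111209, whose conventions for $I$ and $J$ we use.

[17] S. P. Martin and M. T. Vaughn, hep-ph/9311340.

[18] L. E. Ibáñez and C. López, Nucl. Phys. B233, 511 (1984).
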